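\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{On the meromorphic non-integrability of the Chaplygin top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that a heavy ball with an arbitrary mass distribution, rolling without slipping on a plane, has a meromorphic first integral independent of the energy only in the classical cases of Routh and Chaplygin. The main tool is the monodromy of complex orbits on which the vertical direction is isotropic. Outside the classical cases we also find all integrals polynomial in the velocities, with and without gravity.
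\end{abstract}

\section{Introduction}

A loaded ball moves on a rough table in a surprising way: it rocks, its plane of rocking turns and then turns back, and if it is spun it may reverse its spin \cite{LB,BKS}. This system is known as the Chaplygin top. Two mass distributions have been integrated. Routh \cite{Routh} solved the axisymmetric ball, and Chaplygin \cite{Ch} solved the balanced ball in 1903. They correspond to the Lagrange and Euler cases of the heavy rigid body with a fixed point, for which Husson \cite{Hu} and Ziglin \cite{Zig} proved that the only other case with a general additional integral is Kovalevskaya's. To our knowledge it has remained open \emph{whether the rolling ball has any further case with an additional integral}. Borisov and Mamaev \cite{BM} found such an integral when gravity is absent. With gravity, chaotic attractors have been computed numerically for particular parameters \cite{BKS}.

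Let the ball have mass $1$, radius $R>0$ and positive definite central inertia tensor $I$. In axes fixed in the body, let $a$ be the vector from the geometric centre to the centre of mass, $\omega$ the angular velocity and $\gamma$ the upward unit vertical. We write $\sca{\,}{\,}$ for the scalar product and $[\,,\,]$ for the cross product, both extended bilinearly to $\C^3$. Put
\[
r=R\gamma+a,\qquad U=I+\sca rr\Id-r\otimes r,\qquad M=U\omega .
\]
With gravitational acceleration $g\ge0$, the equations of motion are \cite{BM}
\begin{equation}\label{EQ}
\dot M=[M,\omega]+R\sca a{\dot\gamma}\,\omega+g[\gamma,a],\qquad \dot\gamma=[\gamma,\omega].
\end{equation}
They define a holomorphic vector field on the connected manifold
\[
\mathcal D=\{(\omega,\gamma)\in\C^6:\ \sca\gamma\gamma=1,\ \det U\ne0\},
\]
which contains the real phase space. The energy $H=\frac12\sca M\omega+g\sca a\gamma$ is always conserved. The functions
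\[
J=\sca Mr=\sca{I\omega}r,\qquad K=\sca MM-\sca rr\sca M\omega
\]
and $\sca M\gamma$ satisfy (see the Appendix)
\begin{equation}\label{ID}
\dot J=\sca{I\omega}{[\omega,a]},\quad
\dot K=2g\sca{I\omega}{[\gamma,a]},\quad
\frac d{dt}\sca M\gamma=R\sca a{\dot\gamma}\sca\gamma\omega .
\end{equation}
For $g=0$ the function $K$ is the integral of Borisov and Mamaev. Jellett's function $J$ is an integral in the two \emph{classical cases}
\[
a=0\quad\text{(Chaplygin)},\qquad I=c_1\Id+c_2\,a\otimes a\quad\text{(Routh)}.
\]

We take our main idea from the work of Dullin and Tsygvintsev \cite{DT} on the ellipsoidal rattleback. They replace the mechanical motions by a complex orbit with isotropic $\gamma$, and obtain obstructions to first integrals from its monodromy, in particular from logarithmic branching. Their orbit is not available for a ball, because $r$ is unbounded when the direction of $\gamma$ becomes isotropic. After a rescaling we find instead a family of elliptic orbits, which exists for every unbalanced ball. The combination of an artificial small parameter with Abelian integrals goes back to Husson \cite{Hu}, and the use of monodromy to Ziglin \cite{Zig}.

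Section \ref{s2} constructs these orbits and Section \ref{s3} computes their monodromy. Section \ref{s4} treats balls for which $a$ lies in a principal plane of inertia. Section \ref{s5} treats all other balls by means of their permanent rotations. Together they give our main theorem.

\begin{thm}\label{T1}
Let $g>0$. The equations \eqref{EQ} have a first integral meromorphic on $\mathcal D$ and functionally independent of $H$ if and only if the ball belongs to one of the two classical cases.
\end{thm}

The next two results assume nothing about continuation to $\mathcal D$. They are proved in Sections \ref{s5} and \ref{s6}.

\begin{thm}\label{T2}
Let $g>0$, and suppose that no eigenvector of $I$ is orthogonal to $a$. Then every first integral meromorphic near the lower equilibrium is functionally dependent on $H$. In particular there is no additional real-analytic integral.
\end{thm}

\begin{thm}\label{T3}
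Exclude the classical cases. Let $F$ be a first integral polynomial in $\omega$, whose coefficients are $C^\infty$ functions of $\gamma$ on a connected open subset of the real unit sphere. Then $F$ is a polynomial in $H$ if $g>0$, and a polynomial in $H,K$ if $g=0$. For $g=0$ every real-analytic integral on the phase space is functionally dependent on $H,K$.
\end{thm}

\subsection*{The limiting case of a fixed point}

For $R=0$ the system \eqref{EQ} becomes the Euler--Poisson system with the constant inertia tensor $U$. Theorem \ref{T1} shows that the Kovalevskaya case has no counterpart for any positive radius.

\medskip
From now on the classical cases are excluded, and the unit of length is chosen so that $\sca aa=1$.

\section{The invariant manifold at infinity}\label{s2}

Complete $a$ to a positive orthonormal basis $e_1,e_2,a$. For $\varphi\in\C$ put
\[
e=e_1\cos\varphi+e_2\sin\varphi,\quad f=[a,e],\quad n=a+ie,\quad \sigma(\varphi)=\sca{In}n .
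\]
The vector $n$ is isotropic, $[n,a]=-if$, and $\sigma'=2i\sca{In}f$. Since
\[
\sigma=\sca{Ia}a-\sca{Ie}e+2i\sca{Ia}e ,
\]
the function $\sigma$ is constant only in Routh's case. Thus $\sigma'\not\equiv0$.

For small $\ep\neq0$ we introduce coordinates $(x,\varphi,\nu,w,\Omega)$ by
\begin{equation}\label{CO}
\ep^2\gamma=x(a+iqe),\qquad
\hat\omega:=\ep\omega=wa+\frac iq\Big(w-\frac{\ep^2\Omega}x\Big)e+\ep\nu f,
\end{equation}
where $q=\sqrt{1-\ep^4/x^2}$ is close to $1$. Then $\sca\gamma\gamma=1$, $\ep\sca\gamma\omega=\Omega$, and
\[
\rho:=\ep^2\sca rr=2Rx+\ep^2(R^2+1),\quad
\sca\omega\omega=\nu^2+\frac1{q^2}\Big(\frac{2w\Omega}x-\ep^2\frac{w^2+\Omega^2}{x^2}\Big).
\]
By \eqref{DET} we have $\ep^6\det U=x^3(2R^3\sigma+O(\ep^2/x))$. Hence points with $x\sigma\ne0$ lie in $\mathcal D$ when $\ep$ is small.

The rescaled functions $h=\ep^2H$, $j=\ep^3J$, $\kappa=\ep^4K$ are
\begin{equation}\label{HJK}
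\begin{aligned}
2h&=\sca{I\hat\omega}{\hat\omega}+\rho\sca\omega\omega-(R\Omega+w)^2+2gx,\\
j&=\sca{I\hat\omega}{Rx(a+iqe)+\ep^2a},\\
\kappa&=\ep^2\sca{I\hat\omega}{I\hat\omega}+\rho\sca{I\hat\omega}{\hat\omega}-2(R\Omega+w)j .
\end{aligned}
\end{equation}
At $\ep=0$ we have $\hat\omega=wn$, and they reduce to
\begin{equation}\label{HJK0}
\begin{gathered}
2h=2Rx\nu^2+\sigma w^2-(w-R\Omega)^2+2gx,\\
j=R\sigma xw,\qquad \kappa=-2R\Omega j .
\end{gathered}
\end{equation}
The equation for $\gamma$ and the identities \eqref{ID} give $\dot h=0$ and
\begin{equation}\label{EX}
\begin{aligned}
\dot x&=iqx\nu, &\dot\varphi&=-\frac\ep{q^2}\Big(\frac\Omega x-\frac{\ep^2w}{x^2}\Big),\\
\frac{dj}{dt}&=\ep\sca{I\hat\omega}{[\hat\omega,a]},\qquad
&\dot\kappa&=-2i\ep gqx\sca{I\hat\omega}f .
\end{aligned}
\end{equation}

\begin{prop}\label{P1}
In the coordinates \eqref{CO} the vector field \eqref{EQ} is polynomial in $\nu,w,\Omega$, and its coefficients extend holomorphically to $\ep=0$ wherever $x\sigma\ne0$. For $\ep=0$ the functions $\varphi,j,\Omega,h$ are first integrals. With $y=x\dot x$ and $W=xw=j/(R\sigma)$, the orbits lie on the curves
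\begin{equation}\label{GA}
\begin{gathered}
\Gamma:\quad 2Ry^2=xC(x),\\
C(x)=2gx^3-(2h+R^2\Omega^2)x^2+2R\Omega Wx+(\sigma-1)W^2 .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
For $\ep\ne0$ the field has degree at most two in $\nu,w,\Omega$. By \eqref{HJK0}, the Jacobian of $(h,j,\kappa)$ with respect to $(\nu,w,\Omega)$ is non-zero at $\ep=0$ when $\nu w\ne0$. Near such points \eqref{EX} shows that the field is holomorphic in all variables, including $\ep$. By interpolation in $\nu,w,\Omega$, its coefficients are holomorphic. The other assertions follow from \eqref{HJK0} and \eqref{EX} at $\ep=0$, where $y=ix^2\nu$.
\end{proof}

If $\ep$ is regarded as a variable with $\dot\ep=0$, then $\{\ep=0\}$ is an invariant manifold on which $\gamma$ has the isotropic direction $n$. For generic values of $\varphi,j,\Omega,h$ the polynomial $xC(x)$ has four simple roots if $g>0$, and three if $g=0$. Then $\Gamma$ is an affine elliptic curve.

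\section{The variational equations and their monodromy}\label{s3}

Let $\Gamma$ be such an elliptic curve. Since $dt=x\,dx/y$, we consider the forms
\[
\eta_0=dt=\frac{x\,dx}y,\qquad \eta_1=\frac{dt}x=\frac{dx}y,\qquad \eta_2=\frac{dt}{x^2}=\frac{dx}{xy}.
\]
By \eqref{EX}, the variations of $\varphi,j,\kappa$ along $\Gamma$ produced by a unit variation of $\ep$ satisfy
\begin{equation}\label{VE}
d\tilde\varphi=-\Omega\,\eta_1,\qquad d\tilde\jmath=-\tfrac12\sigma'W^2\eta_2,\qquad d\tilde\kappa=-g\sigma'W\eta_0 .
\end{equation}

Let $\delta$ be a loop in $\Gamma\setminus\{y=0\}$, starting at a point with $x=x_*$. Near this point both $(\varphi,j,\Omega,h)$ and $(\varphi,j,\kappa,h)$ are coordinates on the transversal section $x=x_*$. Continuing nearby solutions over the projection of $\delta$ to the $x$-plane gives a return map $T_\delta$ of the section. It is holomorphic in $\ep$, preserves $h$, and is the identity for $\ep=0$. By \eqref{VE},
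\begin{equation}\label{MON}
T_\delta(\varphi,j,\kappa)=(\varphi,j,\kappa)-\ep\oint_\delta\big(\Omega\eta_1,\ \tfrac12\sigma'W^2\eta_2,\ g\sigma'W\eta_0\big)+O(\ep^2).
\end{equation}
A first integral which is single-valued and meromorphic along these paths restricts to a meromorphic invariant of $T_\delta$.

The three forms in \eqref{VE} are of the first, second and third kind, respectively. This makes their periods independent.

\begin{prop}\label{P2}
Fix $\varphi$ with $\sigma\ne0,1$. Let $\delta$ lie over a circle enclosing two roots of $C$ and no other root of $xC$. Let $A_0,A_1,A_2$ be branches of algebraic functions of $(j,\Omega,h)$, with $A_0=0$ if $g=0$. If $\oint_\delta\sum A_l\eta_l$ vanishes on an open set of parameters, then all $A_l$ vanish.
\end{prop}

\begin{proof}
The parameters can be recovered algebraically from the three lower coefficients of $C$. We may therefore move the roots of $C$ freely, avoiding a proper algebraic subset. The form $\eta=\sum A_l\eta_l$ has only one possible finite pole, a double pole without residue at $x=0$. Its periods are thus defined on $H_1(\Gamma)$.

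Join the roots of $xC$ in a chain, beginning with the two enclosed by $\delta$. The cycles $\delta_1=\delta,\delta_2,\dots$ over consecutive pairs form a basis of $H_1(\Gamma)$. Let the two roots defining $\delta_{l+1}$ make $N$ full turns around one another. By the Picard--Lefschetz formula, $\delta_l$ becomes $\delta_l\pm2N\delta_{l+1}$. For a suitable $N\ge1$ all the algebraic functions return to their initial branches. By induction on $l$, all periods of $\eta$ vanish.

If $g>0$, the form $\eta_0$ has non-zero residues at infinity, where $\eta_1,\eta_2$ are regular. Hence $A_0=0$ in every case. Now $\eta$ is the differential of a function on the compact elliptic curve with at most one simple pole. Such a function is constant, so $A_1=A_2=0$.
\end{proof}

\section{Non-existence of meromorphic integrals when $a$ lies in a principal plane}\label{s4}

Let $g>0$, and let $e_2=f(0)$ be an eigenvector of $I$. We may assume that $\sigma(0)\ne0$. Indeed, $\sigma(0)=0$ means that $I$ is scalar on the plane of $e_1,a$. Then $e_1$ is also an eigenvector, and we replace $e_1,e_2$ by $e_2,-e_1$. The new value of $\sigma(0)$ is non-zero because $I$ is not scalar.

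We first describe the logarithmic branching at $x=\infty$ exactly, for $\ep\ne0$. Write $Z=(\varphi,j,\Omega)$, fix $\nu_0$ with $R\nu_0^2=-g$, and put
\[
\omega_0=\nu_0\Big(f+\frac{i\sigma'}{2\sigma}n\Big),\qquad
V(\varphi)=\Big(0,\ \frac{\ep^2}{i\nu_0}\sca{I\omega_0}{[\omega_0,a]},\ \frac{i\nu_0\sigma'}{2R\sigma}\Big).
\]
Since $f(0)$ is an eigenvector of $I$, we have $\sigma'(0)=0$ and
\begin{equation}\label{V0}
V(0)=0 .
\end{equation}

\begin{lem}\label{L1}
There are a polydisc $B$ centred at $0\in\C^4$ and a large $x_*>0$ such that the following holds for all small $\ep$. The solution which starts at $x=x_*$ with $(Z,h)\in B$ and $\nu$ close to $\nu_0$ satisfies
\begin{equation}\label{AS}
Z(x)=Z_\infty+\ep V(\varphi_\infty)\log(x/x_*)+o(1),\qquad x\to\infty,\quad|\arg x|\le2\pi .
\end{equation}
Here $\varphi_\infty$ is the first component of $Z_\infty$. The vector $Z_\infty$ is holomorphic in the initial data, and $Z_\infty=Z(x_*)+O(\ep)$ uniformly on $B$.
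\end{lem}

\begin{proof}
Put $u=x^{-1}(1,h,j,\Omega,\Omega^2)$. After division by $x$, the first two equations \eqref{HJK} are holomorphic relations between $\nu,w,\varphi,\ep,u$. At $u=0$ they read
\[
R\nu^2+g=0,\qquad \sigma w+\ep\nu\sca{In}f=0 .
\]
By the implicit function theorem, $\nu$ and $w$ are holomorphic functions of $(\varphi,\ep,u)$ near zero. At $u=0$ we get $\nu=\nu_0$, $w=i\ep\nu_0\sigma'/(2\sigma)$ and $\hat\omega=\ep\omega_0$.

Let $D=x\,d/dx=(iq\nu)^{-1}d/dt$. By \eqref{EX}, $D\varphi$ and $Dj$ are holomorphic in $(\varphi,\ep,u)$, and at $u=0$ they are the first two components of $\ep V$. To find $D\Omega$ we note that
\[
\ep^3\sca M\gamma=(Rx+\ep^2)\Omega-(x+\ep^2R)w+\frac{j-\ep^2\sca{I\hat\omega}a}R .
\]
The third identity \eqref{ID} therefore gives
\[
\Big(R+\frac{\ep^2}x\Big)D\Omega=w+\Big(1+\frac{\ep^2R}x\Big)Dw-\frac{D(j-\ep^2\sca{I\hat\omega}a)}{Rx}.
\]
We have $D\varphi=O(|u|)$ and $Du=-u+x^{-1}(0,0,Dj,D\Omega,2\Omega D\Omega)$. By the chain rule, the last two terms on the right are affine in $D\Omega$, with holomorphic coefficients which vanish at $u=0$. Hence $D\Omega$ is holomorphic in $(\varphi,\ep,u)$ and equals $w/R$ at $u=0$.

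Thus $DZ-\ep V(\varphi)=O(|u|)$. This difference vanishes for $\ep=0$ by Proposition \ref{P1}, so the Schwarz lemma gives
\[
DZ=\ep V(\varphi)+O(|\ep|\,|u|).
\]
As long as $\varphi$ stays in a small fixed disc and $|j|,|\Omega|\le1+\log|x|$, the remainder is $O(|\ep|\,|x|^{-1}\log^2|x|)$, which is integrable against $dx/x$. For small $B$ and $\ep$ these bounds therefore persist along the arc $|x|=x_*$, $|\arg x|\le2\pi$, and along the rays leaving it. The first component of $V$ is zero, so $\varphi$ has a limit $\varphi_\infty$, and $\varphi-\varphi_\infty$ obeys the same estimate as the remainder. A second integration gives \eqref{AS} uniformly, with the stated bound. Integration along large arcs shows that $Z_\infty$ does not depend on the ray.
\end{proof}

After shrinking $B$ slightly, $(Z_\infty,h)$ are coordinates on the section $x=x_*$, and their range contains the origin. By \eqref{AS}, one turn around $x=\infty$ acts in these coordinates as
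\begin{equation}\label{TR}
Z_\infty\longmapsto Z_\infty+2\pi i\ep V(\varphi_\infty).
\end{equation}

\begin{lem}\label{L2}
For $\ep\ne0$, every meromorphic invariant of \eqref{TR} is annihilated by the vector field $V(\varphi_\infty)\cdot\partial/\partial Z_\infty$.
\end{lem}

\begin{proof}
We omit $h$ and the subscript $\infty$. By \eqref{V0}, $V=\var\phantom{}\varphi V_1$ with $V_1$ holomorphic. Write the invariant as $P/Q$ near the origin. The holomorphic germ
\[
P(Z+\theta V_1)\,Q(Z)-P(Z)\,Q(Z+\theta V_1)
\]
vanishes on each hypersurface $\theta=2\pi i\ep N\varphi$, $N\in\mathbb N$. These are infinitely many distinct hypersurfaces through the origin, so the germ is zero. It remains to differentiate in $\theta$.
\end{proof}

\begin{prop}\label{P3}
If $g>0$ and an eigenvector of $I$ is orthogonal to $a$, then every first integral meromorphic on $\mathcal D$ is functionally dependent on $H$.
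\end{prop}

\begin{proof}
For $\Omega=0$ put $c=(\sigma-1)W^2$ and $z=1/x$. Then $\Gamma$ takes the form
\[
2R(yz^2)^2=cz^3-2hz+2g .
\]
Its modular invariant is a non-constant function of $h^3/(cg^2)$. We can therefore choose a point of $B$ at which $\Omega=0$, $\sigma'W\ne0$, the curve is elliptic, and
\begin{equation}\label{WR}
P_1\,\partial_cP_2-P_2\,\partial_cP_1\ne0,\qquad P_l=\oint_{\delta_l}\eta_1 .
\end{equation}
Here $\delta_1,\delta_2$ are loops based over $x_*$ which generate the homology of the compact curve.

Let $\Phi$ be the restriction of the integral to the section. Near the chosen point we divide $V$ by its last component and return to the coordinates $(Z,h)$. Lemmas \ref{L1} and \ref{L2} give a vector field
\[
E=\partial_\Omega+O(\ep),\qquad E\Phi=Eh=0 .
\]
Write $T_{\delta_l}(Z)=Z+\ep Y_l+O(\ep^2)$. These maps preserve $\Phi$ and $h$, so both functions are also annihilated by
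\[
\ep^{-1}\big((T_{\delta_l})_*E-E\big)=\partial_\Omega Y_l+O(\ep),\qquad l=1,2 .
\]
At $\Omega=0$ we have $\partial_\Omega C=2RWx$ and $\partial_cC=1$, whence $\partial_\Omega\eta_2=2RW\partial_c\eta_1$. By \eqref{MON}, the $(\varphi,j)$-components of $\partial_\Omega Y_l$ are
\[
\big(-P_l,\ -R\sigma'W^3\,\partial_cP_l\big).
\]
By \eqref{WR} our three vector fields are independent for small $\ep\ne0$. They span the tangent spaces of the levels of $h$ in the section. Hence $d\Phi\wedge dh=0$, and the integral is dependent on $H$ on an open set, and so on all of $\mathcal D$.
\end{proof}

\section{Non-existence of analytic integrals when $a$ lies in no principal plane}\label{s5}

Let $g>0$, and suppose that no eigenvector of $I$ is orthogonal to $a$. The eigenvalues $I_l$ are then distinct, and in principal axes all $a_l$ are non-zero. The conic of Staude
\[
\sca{I\gamma}{[\gamma,a]}=a_1(I_2-I_3)\gamma_2\gamma_3+a_2(I_3-I_1)\gamma_3\gamma_1+a_3(I_1-I_2)\gamma_1\gamma_2=0
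\]
is therefore nonsingular. Its cone meets the complex sphere in a smooth curve of degree four, an unramified double cover of the non-isotropic part of the conic. Let $S$ be the component containing $-a$, and $d$ its degree. Either $d=4$ and $a\in S$, or $d=2$ and $a\notin S$.

On $S$ we define rational functions $\beta,\mu$ by
\[
[I\gamma,\gamma]=\beta[a,\gamma],\qquad \mu=\beta-R-\sca a\gamma .
\]
Substitution in \eqref{EQ} shows that $\omega=s\gamma$, $\gamma\in S$, is a stationary solution when $s^2\mu=g$. Such permanent rotations of rolling bodies were studied by Karapetyan \cite{Ka}. We show in the Appendix that the eigenvalues of the linearized system are $0$ and $s\lambda_1,\dots,s\lambda_4$, where the $\lambda_l$ are the roots of
\begin{equation}\label{CH}
\lambda^4-\tau(\lambda^3+\lambda)+b_2\lambda^2+b_0,\qquad
\tau=\frac{R\mu\,\sca{Ia}{[\gamma,a]}}{\det U}.
\end{equation}
The functions $b_0\det U$ and $b_2\det U$ are regular on $S\setminus\{\pm a\}$. The line $\sca{Ia}{[\gamma,a]}=0$ is the tangent to the conic at $a$, so this linear form has no zeros on $S\setminus\{\pm a\}$.

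\begin{lem}\label{L3}
There is a point $p\in S$ such that, as $\gamma\to p$, one root of \eqref{CH} is asymptotic to $\tau$ and the other three are $o(\tau)$.
\end{lem}

\begin{proof}
A point at infinity of $S$ is an isotropic vector $n$ with $In=\alpha n+\beta_0a$ for some $\alpha,\beta_0\in\C$. Here $\beta_0\ne0$, since the eigenvectors of $I$ are multiples of real vectors. Also $\sca na\ne0$. Otherwise $\alpha=\sca{In}{\bar n}/\sca n{\bar n}$ would be real, and $\bar\beta_0n-\beta_0\bar n$ would be an eigenvector orthogonal to $a$. Thus $\sca an\sca{In}n=\beta_0\sca an^2\ne0$. By \eqref{DET}, the cubic $\det U$ has exactly $3d$ zeros on $S$, counted with multiplicity. None is real, because $U$ is positive definite at real points.

The function $\mu$ has simple poles at the $d/2$ points of $S\cap\{\pm a\}$, and no other finite poles. At infinity it is $O(|\gamma|)$. It therefore has at most $3d/2$ zeros. One of them is real. Indeed, the real cone cuts the sphere in two antipodal ovals, and on the oval through $-a$ the function $\mu$ has just one pole, which is simple.

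It follows that some zero $p$ of $\det U$ satisfies $\ord_p\det U>2\ord_p\mu$. As $\gamma\to p$ we then have $\tau\to\infty$ and $b_0,b_2=o(\tau^2)$. After the substitution $\lambda=\tau\lambda'$ and division by $\tau^4$, the polynomial \eqref{CH} tends to $\lambda'^4-\lambda'^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
On one side of $-a$ along the real oval we have $\mu\to+\infty$. This gives real permanent rotations with $s\to0$, which tend to the lower equilibrium. That equilibrium is a nondegenerate minimum of $H$, with eigenvalues $0,\pm i\alpha_1,\pm i\alpha_2$, where $\alpha_1,\alpha_2>0$. On a short arc close to $-a$ the roots of \eqref{CH} are therefore analytic functions $\lambda_1,\bar\lambda_1,\lambda_2,\bar\lambda_2$ with large imaginary parts. Their real parts are non-zero, since $\tau\ne0$ and a purely imaginary root must satisfy $\lambda^3+\lambda=0$.

Suppose that
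\[
k_1\lambda_1+k_2\bar\lambda_1+k_3\lambda_2+k_4\bar\lambda_2\equiv0
\]
on this arc, with integers $k_l$. The complex conjugate relation holds as well. Continue both relations along a path in $S$ to the point $p$ of Lemma \ref{L3}. After renumbering, the dominant root is the continuation of $\lambda_1$, and the two relations give $k_1=k_2=0$. Since $\lambda_2$ is neither real nor purely imaginary, also $k_3=k_4=0$. Thus the four roots are linearly independent over $\Q$ at all but countably many points of the arc.

At such a point $dH\ne0$, and on the energy level the vector field has an isolated zero with the eigenvalues $s\lambda_l$. We now use a classical argument of Poincar\'e. Let $G\neq0$ be a meromorphic integral on the level near this zero. The quotient of the lowest homogeneous terms of its numerator and denominator is a rational integral of the linear part. Generic orbits of the linear part are Zariski dense, so the quotient is a constant $c$. If $G\ne c$, the corresponding quotient for $G-c$ has positive degree, and cannot be constant. Hence $G=c$.

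The energy is not constant along the arc, because each of these zeros is isolated in its level. A meromorphic integral $F$ is therefore constant on open pieces of uncountably many energy levels, and $dF\wedge dH=0$.
\end{proof}

In the classical cases $J$ is a polynomial integral independent of $H$. Together with Proposition \ref{P3} and Theorem \ref{T2}, this proves Theorem \ref{T1}.

\section{First integrals polynomial in the velocities}\label{s6}

The coefficients of a polynomial integral may become multivalued in the complex domain. We therefore use only a loop which projects into a disc. The first step is the usual prolongation argument for Killing tensors; compare \cite{KM}.

\begin{lem}\label{L4}
Let $X=v_1\partial_{z_1}+v_2\partial_{z_2}+\sum_{l=1}^3Q_l\partial_{v_l}$, where the $Q_l$ are polynomial in $v$ and holomorphic in $z$ and in parameters. If $XF=0$ and $F$ is polynomial of degree at most $m$ in $v$, then the $m$-jet $\mathbf f$ of its coefficients satisfies a linear system $d\mathbf f=\mathcal A\mathbf f$. The matrix of one-forms $\mathcal A$ is independent of $F$, and holomorphic in $z$ and in the parameters.
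\end{lem}

\begin{proof}
Differentiate $XF=0$ in $z$ exactly $m$ times. The derivatives of order $m+1$ enter through a constant linear map, and it suffices to show that this map is injective. An element of its kernel is a polynomial in $(z,v)$, homogeneous of degree $m+1$ in $z$ and of degree at most $m$ in $v$, which is annihilated by $v_1\partial_{z_1}+v_2\partial_{z_2}$. Such a polynomial is divisible by $(z_1v_2-z_2v_1)^{m+1}$, and so is zero.
\end{proof}

The system \eqref{EQ} has this form, with $z$ a local coordinate system on the sphere. Integration of $d\mathbf f=\mathcal A\mathbf f$ along rays shows that smooth coefficients are analytic, and that they continue along every path on the complex sphere which avoids $\det U=0$. The dimension $N$ of the space of germs of integrals of degree at most $m$ is therefore finite, and is the same at all such points. Let $N_0$ be the number of monomials of degree at most $m/2$ in $H$ if $g>0$, or in $H,K$ if $g=0$. These monomials are linearly independent by \eqref{HJK0}. We have to prove that $N\le N_0$.

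Fix $\varphi_0$ with $\sigma\ne0,1$ and $\sigma'\ne0$, and put $\varphi=\varphi_0+\ep\xi$. By \eqref{EX}, the functions $v=(\dot x,\dot\xi,w)$ are linear coordinates in the velocities, also at $\ep=0$. By Proposition \ref{P1}, the vector field
\[
X_\ep=X_0+\ep X_1+\cdots
\]
satisfies the assumptions of Lemma \ref{L4} with $z=(x,\xi)$, for $|x-1|<1/2$ and small $\ep,\ep\xi$. It depends on $\xi$ only through $\ep\xi$. Thus $X_0$ is independent of $\xi$, and $X_1$ is affine in $\xi$.

An integral is obtained from its $m$-jet at $(1,0)$ by integration along rays. The jets which give integrals are defined by linear equations holomorphic in $\ep$, whose solution space has dimension $N$ for small $\ep\ne0$. In one variable such a family of kernels extends holomorphically to $\ep=0$. We obtain $N$ holomorphic families of integrals
\begin{equation}\label{FAM}
F_\ep=F_0+\ep F_1+\cdots
\end{equation}
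with linearly independent leading terms. The functions $F_0,F_1$ are entire in $\xi$.

\begin{prop}\label{P4}
In every such family, $F_0$ is a polynomial of degree at most $m/2$ in $h$ if $g>0$, and in $h,\kappa$ if $g=0$. Here $h,\kappa$ are given by \eqref{HJK0} with $\varphi=\varphi_0$.
\end{prop}

\begin{proof}
Choose an open set of parameters for which $\Gamma$ is elliptic, $\Omega\ne0$, and $C$ has two roots close to $1$ and no other root in $|x-1|\le1/2$. Let $\delta$ lie over $|x-1|=1/4$, and take $x_*=5/4$. For $\ep=0$, continuation along $\delta$ fixes $v$ and increases $\xi$ by
\[
\theta=-\Omega\oint_\delta\eta_1\ne0 .
\]
The function $\theta$ is not constant, since $(j,\Omega,h)\mapsto(t^3j,t\Omega,t^2h)$ divides it by $t$.

The integrals of $X_0$ of degree at most $m$ form a finite-dimensional space invariant under $\partial_\xi$. They are therefore exponential polynomials in $\xi$, with exponents in a fixed finite set. On the section $x=x_*$ they have the non-constant period $\theta$. It follows that they are all independent of $\xi$. This applies to $F_0$. Differentiating $X_0F_1=-X_1F_0$ twice in $\xi$, we see that it also applies to $\partial_\xi^2F_1$. Hence $F_1$ is polynomial in $\xi$.

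Write the restriction of $F_\ep$ to the section as $\Phi_0+\ep\Phi_1+\cdots$ in the coordinates $(\xi,j,\kappa,h)$. The change of coordinates is given by \eqref{HJK}, so $\Phi_0$ is algebraic in $(j,\kappa,h)$, and $\Phi_1$ is polynomial in $\xi$ with algebraic coefficients. By \eqref{MON}, invariance under $T_\delta$ gives at order $\ep$
\[
\Phi_1(\xi+\theta)-\Phi_1(\xi)=\tfrac12\sigma'W^2\,\partial_j\Phi_0\oint_\delta\eta_2+g\sigma'W\,\partial_\kappa\Phi_0\oint_\delta\eta_0 .
\]
The right side does not depend on $\xi$. Thus $\Phi_1$ is affine in $\xi$, and the left side equals $-\Omega\,\partial_\xi\Phi_1\oint_\delta\eta_1$. Proposition \ref{P2} now yields
\[
\partial_j\Phi_0=0,\qquad g\,\partial_\kappa\Phi_0=0 .
\]

On $x=x_*$ the polynomial $F_0(\nu,w,\Omega)$ is therefore functionally dependent on $h$, respectively on $h,\kappa$. By \eqref{HJK0}, the maps $h:\C^3\to\C$ and $(h,\kappa):\C^3\to\C^2$ are surjective and have irreducible generic fibres. Irreducibility shows that $F_0$ is a rational function of $h$, respectively $h,\kappa$, and surjectivity shows that this function is a polynomial. Its degree is at most $m/2$, since the quadratic parts of $h$ and $\kappa$ are algebraically independent. Finally, an integral is determined by its restriction to the section.
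\end{proof}

Thus $N\le N_0$, which proves the polynomial assertions of Theorem \ref{T3}. If $g=0$, each homogeneous term of the Taylor expansion in $\omega$ of an analytic integral is itself an integral, and hence a polynomial in $H,K$. This proves the last assertion.

\section{Conclusion}

Along the isotropic orbits the inertia tensor enters only through the function $\sigma$, and $\sigma$ is constant exactly in Routh's case. As an example, let $I=\mathrm{diag}(6,5,2)$ and $a=(1,0,0)$. For $R=0$ we have $U=\mathrm{diag}(6,6,3)$, which is the Kovalevskaya top. Here $\sigma=1+3\sin^2\varphi$, so for $g>0$ and every $R>0$ there is no additional meromorphic or polynomial integral.

Theorem \ref{T3} is local in $\gamma$. It therefore applies to the rolling of any body on an open spherical piece of its surface.

One regularity question is not answered here. When $g>0$ and $a$ lies in a principal plane, we have not excluded a real-analytic integral which is neither polynomial in $\omega$ nor meromorphic on $\mathcal D$.

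\section{Appendix}

\emph{The identities \eqref{ID}.} The third follows at once from \eqref{EQ}. For the first, \eqref{EQ} gives
\[
\dot J=\sca{[M,\omega]}a+R\sca a{\dot\gamma}\sca r\omega,
\]
and $\sca{[M,\omega]}a=\sca{I\omega}{[\omega,a]}-R\sca a{\dot\gamma}\sca r\omega$. For the second, we use $\dot H=0$ and $\frac d{dt}\sca rr=2R\sca a{\dot\gamma}$ to get
\[
\dot K=2g\sca M{[\gamma,a]}+2g\sca rr\sca a{\dot\gamma},
\]
and $\sca M{[\gamma,a]}=\sca{I\omega}{[\gamma,a]}-\sca rr\sca a{\dot\gamma}$. Expansion of $M$ also gives the form of $K$ used in \eqref{HJK}:
\[
K=\sca{I\omega}{I\omega}+\sca rr\sca{I\omega}\omega-2\sca r\omega J .
\]

\emph{The determinant of $U$.} With $I^*$ the adjugate of $I$,
\[
\det U=\sca rr\big(\sca{Ir}r+\mathrm{tr}\,I^*\big)+\det I-\sca{I^*r}r .
\]
On the sphere $\sca rr=R^2+1+2R\sca a\gamma$. Hence
\begin{equation}\label{DET}
\det U=2R^3\sca a\gamma\sca{I\gamma}\gamma+(\text{terms of degree}\le2\text{ in }\gamma).
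\end{equation}

\emph{The polynomial \eqref{CH}.} We rescale time so that $s=1$; this replaces $g$ by $\mu$. In body axes the linearized equations on $\C^6$ have coefficients polynomial in $\gamma,\mu$, and $U$ multiplies the derivative of the variation of $\omega$. The characteristic polynomial multiplied by $\det U$ is therefore regular on $S\setminus\{\pm a\}$. The extra eigenvalue on $\C^6$ is zero, since $\sca\gamma\gamma$ is conserved.

It suffices to compute $\tau$ at real points. Take a positive orthonormal basis in which $\gamma=(0,0,1)$ and $a=(b,0,\zeta)$. Then $U_{23}=0$, $U_{13}=b\mu$, and $b^2U_{12}=\sca{Ia}{[\gamma,a]}$. Consider variations proportional to $e^{\lambda t}$, with $\tilde\gamma=(\xi_1,\xi_2,0)$. The equation for $\gamma$ gives
\[
\begin{pmatrix}\tilde\omega_1\\ \tilde\omega_2\end{pmatrix}=L\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix},\qquad
L=\begin{pmatrix}1&\lambda\\-\lambda&1\end{pmatrix}.
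\]
The variation of $M$ is $\tilde M=U\tilde\omega+2Rb\xi_1\gamma-R(R+\zeta)\tilde\gamma$, and it satisfies
\[
\lambda\tilde M=[\tilde M,\gamma]+[M,\tilde\omega]+Rb\lambda\xi_1\gamma+\mu[\tilde\gamma,a].
\]
The third component is divisible by $\lambda$, which accounts for the zero eigenvalue. After this division the equations for $(\xi_1,\xi_2,\tilde\omega_3)$ have the matrix
\[
\begin{pmatrix}
N_{11}&N_{12}&2b\mu\\
N_{21}&N_{22}&-b\mu\lambda\\
2b\mu+Rb&b\mu\lambda&U_{33}
\end{pmatrix},\qquad
N=LU'L-\big(R(R+\zeta)+U_{33}\big)L+\mu\zeta\,\Id,
\]
where $U'$ is the upper left $2\times2$ block of $U$. Its determinant has leading term $\lambda^4\det U$. Without the summand $Rb$ in the lower left corner, transposition has the same effect as $\lambda\mapsto-\lambda$, so the determinant would be even. That summand contributes
\[
-Rb^2\mu\,(\lambda N_{12}+2N_{22}).
\]
The entry $N_{22}$ is even, and the even part of $N_{12}$ is $U_{12}(1+\lambda^2)$. The odd part of the determinant is therefore $-R\mu b^2U_{12}(\lambda^3+\lambda)$, which gives \eqref{CH}.

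\end{document}
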